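\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\iso}{W^{2,2}_{\mathrm{iso}}(S)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
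\title{A short proof of stochastic homogenization\\ for the bending plate model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, by duality, of the theorem of Hornung, Pawelczyk and
Vel\v ci\'c on randomly heterogeneous plates in the bending regime. It uses
neither two-scale convergence nor the density of smooth isometries, and it
applies to every bounded Lipschitz midplane.
\end{abstract}

\noindent{\bf Keywords:} elasticity, dimension reduction, stochastic
homogenization, div-curl lemma, Airy stress function.

\section{Introduction}

Friesecke, James and M\"uller \cite{FJM} obtained Kirchhoff's bending theory as
a $\Gamma$-limit of three-dimensional elasticity by means of their geometric
rigidity estimate. Their result was extended to multilayers in \cite{Sch}, to
periodic composites in \cite{HNV,Vel,MV}, and to locally periodic composites
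with prestrain in \cite{BNPS}. Hornung, Pawelczyk and Vel\v ci\'c \cite{HPV}
treated a plate of thickness $h$ with a stationary ergodic in-plane
microstructure of size $\eps(h)$. Their main result
\cite[Theorems 3.6 and 3.8]{HPV} identifies the $\Gamma$-limit when
$h/\eps(h)\to\gamma\in(0,\infty)$. This is the result we reprove.

The lower bound in \cite{HPV} follows the periodic strategy of \cite{HNV,Vel}.
The strain is split into six terms, whose stochastic two-scale limits in the
sense of \cite{ZP} are identified with the help of three Helmholtz
decompositions and a cancellation between neighbouring cells of a lattice. The
upper bound rests on the structure theory of $W^{2,2}$ isometries and their
approximation by smooth ones \cite{Pak,Hor1,Hor2}, and on Schmidt's solution of
the linearized isometry equation \cite{Sch}. The approximation theorem requires
more than Lipschitz regularity of the boundary. None of these tools is needed
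here.

For the lower bound we do not identify the oscillations of the strain. By
convexity it is enough to pass to the limit in its product with the optimal
stress of the cell problem. The point is that the strain and its translate by
$\eps y$ differ, to leading order, by a rotated gradient, and an equilibrated
stress does not see such a term. So the stress may be replaced by any of its
translates, and hence by its expectation.

For the upper bound one has to produce a prescribed membrane strain on the
curved part of an isometry. By duality, this amounts to showing that a
self-equilibrated membrane stress vanishes there. We deduce this from the fact
that a compactly supported solution of $\det\nabla^2g=0$ is zero. The argument
works directly with $W^{2,2}$ maps, and it removes the extra hypothesis on the
boundary.

Several ingredients are borrowed. Testing with the corrector stress is the
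method of Murat and Tartar \cite{MT}; see \cite{ELLL} for linear periodic
plates. Lemma~\ref{lem:diff} and Step~1 of Proposition~\ref{prop:key} are
variants of arguments in \cite{FJM}. The use of the strain
$\sqrt{F^TF}-\Id$, the form of the recovery sequence, and the observation that
no membrane strain is needed on flat regions come from \cite{Sch,HNV,HPV}. The
space of membrane strains of a $C^2$ developable surface without flat regions
was studied in \cite{LMP}. Lemma~\ref{lem:MA} is classical in the theory of the
von K\'arm\'an equations \cite[Chapter 5]{Cia}, and the estimate
\eqref{eq:SU} goes back to Schoen and Uhlenbeck \cite{SU}. We have not found the
translation argument in Proposition~\ref{prop:key}, or
Lemma~\ref{lem:selfstress}, in the literature.

Apart from textbook facts, we quote only the ergodic theorem and the rigidity
and compactness theorems of \cite{FJM}. The main results are
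Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\subsection*{Notation}
Throughout, $S\subset\R^2$ is a bounded Lipschitz domain and
$I=[-\frac12,\frac12]$. We write $x=(x',x_3)$,
$\nabla'=(\partial_1,\partial_2)$ and $\nabla_t=(\nabla',\frac1t\partial_3)$ for
$t>0$. Greek indices take the values $1,2$. The map
$\iota:\R^{2\times2}\to\R^{3\times3}$ adds a zero third row and column, $A:B$ is
the Euclidean product of matrices, and $\cof A$ is the cofactor matrix.
Translations by vectors of $\R^2$ act on $x'$ only. We fix $\eps=\eps(h)>0$ with
\[
 h/\eps(h)\to\gamma\in(0,\infty)\qquad\text{as }h\to0 .
\]
Limits are taken along an arbitrary sequence $h\to0$, and constants $C$ do not
depend on $h$. We shall often use the following elementary fact.
\begin{itemize}
\item[(E)] If $(|f^h|^2)$ is equi-integrable, and $(m^h)$ is bounded in
$L^\infty$ and tends to zero in measure, then $m^hf^h\to0$ in $L^2$.
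\end{itemize}

\section{Equilibrated random stresses}

\subsection{Probability framework}
Let $(\Omega,\mathcal F,P)$ be a countably generated probability space, and let
$(T_y)_{y\in\R^2}$ be a group of measure preserving bijections of $\Omega$,
jointly measurable in $(y,\omega)$. We assume ergodicity: if $f\circ T_y=f$
almost surely for each $y$, then $f$ is almost surely constant. The expectation
is denoted by $\av{\cdot}$. For $f$ defined on $\Omega\times I$, the expectation
$\av f$ is a function of $x_3$, and for fixed $\omega$ we put
\[
 f^\eps(x)=f(T_{x'/\eps}\omega,x_3).
\]

Let $D_1,D_2$ be the generators of the group on $L^2(\Omega)$. The space
$\mathcal C^\infty(\Omega)$ consists of the bounded functions all of whose
iterated derivatives exist and are bounded. For such a function $f$, almost
every realization $y\mapsto f(T_y\omega)$ is in $W^{1,\infty}(\R^2)$, with
derivatives $(D_\alpha f)(T_y\omega)$. We set
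\[
 \cD=\mathcal C^\infty(\Omega)\otimes C^\infty(I,\R^3),\qquad
 D^\gamma\phi=(D_1\phi,D_2\phi,\tfrac1\gamma\partial_3\phi)\quad(\phi\in\cD).
\]
For these notions and for the next theorem see \cite[Chapter 7]{JKO}.

\begin{theorem}[Ergodic theorem]\label{thm:birkhoff}
Let $f\in L^1(\Omega)$. For a.e.\ $\omega$, the functions
$x'\mapsto f(T_{x'/\eps}\omega)$ converge weakly in $L^1_{\loc}(\R^2)$ to
$\av f$ as $\eps\to0$.
\end{theorem}

\begin{lemma}\label{lem:erg}
Let $p\in\{1,2\}$ and $f\in L^p(\Omega\times I)$.
\begin{enumerate}[(a)]
\item For a.e.\ $\omega$ and every sequence $\eps\to0$, the functions
$|f^\eps|^p$ are equi-integrable on $S\times I$, and
$f^\eps\rightharpoonup\av f$ weakly in $L^p(S\times I)$.
\item If $p=2$, then $\av f$ is an $L^2(\Omega\times I)$-limit of convex
combinations of the translates $f_y(\omega,x_3)=f(T_y\omega,x_3)$. This also
holds for vector-valued $f$.
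\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Theorem~\ref{thm:birkhoff} to $\int_I(|f|^p-k)^+dx_3$,
$k\in\mathbf N$, to get equi-integrability. Apply it to $\int_Jf\,dx_3$, for
intervals $J\subset I$ with rational endpoints, to identify the weak limit.

(b) The closed convex hull of the translates has a unique element $g$ of least
norm. By uniqueness $g_y=g$ for all $y$. By ergodicity $g$ does not depend on
$\omega$, so $g=\av g=\av f$.
\end{proof}

\subsection{Definition and basic properties}

\begin{definition}
Let $\cN$ be the closure in $L^2(\Omega\times I,\R^{3\times3}_{\sym})$ of
\[
 \{\iota(B)+\sym D^\gamma\phi:\ B\in\R^{2\times2}_{\sym},\ \phi\in\cD\}.
\]
The elements of its orthogonal complement $\cN^\perp$ are called equilibrated
stresses.
\end{definition}

Testing $\Sigma\in\cN^\perp$ with $\phi=\phi(x_3)$, and then with $\iota(B)$,
gives
\begin{equation}\label{eq:mean}
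 \av\Sigma e_3=0\quad\text{a.e.\ on }I,\qquad\int_I\av\Sigma\,dx_3=0 .
\end{equation}
The next lemma is a linear div-curl lemma.

\begin{lemma}\label{lem:divcurl}
Let $\Sigma\in\cN^\perp$. For a.e.\ $\omega$ the following holds. If
$S'\subset S$ is open, $K\in L^\infty(S',\R^{3\times3})$, and
$w^h\in W^{1,2}(S'\times I,\R^3)$ are such that $(w^h)$ and $(\nabla_hw^h)$ are
bounded in $L^2$, then
\[
 \int_{S'\times I}\Sigma^\eps:K\nabla_hw^h\,dx\to0 .
\]
\end{lemma}
\begin{proof}
For $g\in L^\infty(\Omega)$ and
$v\in C_0^\infty(\R^2)\otimes C^\infty(I,\R^3)$, the function
$\phi(\omega,x_3)=\int g(T_{-y}\omega)v(y,x_3)\,dy$ belongs to $\cD$, and
$D^\gamma\phi=\int g(T_{-y}\omega)\nabla_\gamma v\,dy$. By the invariance of $P$,
\[
 0=\int_I\av{\Sigma:D^\gamma\phi}\,dx_3
 =\Big\langle g(\omega)\int_{\R^2\times I}
 \Sigma(T_y\omega,x_3):\nabla_\gamma v\,dy\,dx_3\Big\rangle .
\]
Since $g$ is arbitrary, the inner integral vanishes almost surely. Let $v$ run
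through a countable dense family, and rescale. For a.e.\ $\omega$ and all
$\eps$ we obtain
\begin{equation}\label{eq:divfree}
 \int_{\R^2\times I}\Sigma^\eps:\nabla_{\gamma\eps}v\,dx=0
\end{equation}
for every $v\in W^{1,2}(\R^2\times I,\R^3)$ with bounded support.

Suppose first that $K\in C_0^\infty(S',\R^{3\times3})$. By Rellich's theorem,
every subsequence has a further subsequence along which $w^h\to w$ in $L^2$ over
$\operatorname{supp}K\times I$, with $w$ independent of $x_3$. Take $v=Kw^h$ in
\eqref{eq:divfree}. Lemma~\ref{lem:erg}(a) gives
\begin{align*}
 \int\Sigma^\eps:K\nabla_{\gamma\eps}w^h
 &=-\int\Sigma^\eps:\big((\partial_1K)w^h,(\partial_2K)w^h,0\big)\\
 &\to-\int\av\Sigma:\big((\partial_1K)w,(\partial_2K)w,0\big),
\end{align*}
and the limit is zero by \eqref{eq:mean}. Since $h/(\gamma\eps)\to1$, we may
replace $\nabla_{\gamma\eps}w^h$ by $\nabla_hw^h$.

A general $K$ can be approximated in $L^2$ by fields $\widetilde K\in C_0^\infty$.
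This suffices, because Lemma~\ref{lem:erg}(a) for $|\Sigma|^2$ gives
\[
 \int_{S'\times I}|K-\widetilde K|^2|\Sigma^\eps|^2\,dx\to
 \|K-\widetilde K\|_{L^2(S')}^2\|\Sigma\|^2_{L^2(\Omega\times I)}.\qedhere
\]
\end{proof}

\section{Homogenization of the plate model}

\subsection{General framework and main result}
Up to a null set, a stationary energy density has the form $W(T_{x'}\omega,F)$.
In this notation the hypotheses of \cite{HPV} are as follows.

\begin{assumption}\label{ass}
The function $W:\Omega\times\R^{3\times3}\to[0,\infty]$ is measurable. There are
$c_1,c_2,\rho>0$ and a monotone $r:[0,\infty)\to[0,\infty]$ with $r(t)\to0$ as
$t\to0$ such that, for a.e.\ $\omega$, the map $W(\omega,\cdot)$ is continuous
and:
\begin{enumerate}[(a)]
\item $W(\omega,RF)=W(\omega,F)$ for all $F$ and all $R\in\SO$;
\item $W(\omega,F)\ge c_1\dist^2(F,\SO)$ for all $F$, and
$W(\omega,F)\le c_2\dist^2(F,\SO)$ if $\dist^2(F,\SO)\le\rho$;
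\item there is a quadratic form $Q(\omega,\cdot)$ with
$|W(\omega,\Id+G)-Q(\omega,G)|\le r(|G|)|G|^2$ for all $G\in\R^{3\times3}$.
\end{enumerate}
\end{assumption}

Since $\dist(\Id+tG,\SO)=|t\sym G|+O(t^2)$, (b) and (c) imply
\begin{equation}\label{eq:Q}
 c_1|\sym G|^2\le Q(\omega,G)=Q(\omega,\sym G)\le c_2|\sym G|^2 .
\end{equation}
We write $Q(\omega,G)=\mathbb L(\omega)G:G$ with $\mathbb L(\omega)$
self-adjoint. The energy of $u\in W^{1,2}(S\times I,\R^3)$ is
\[
 I^h(u)=\frac1{h^2}\int_{S\times I}W(T_{x'/\eps}\omega,\nabla_hu)\,dx .
\]

\begin{definition}[The relaxation formula]
For $G\in\R^{2\times2}_{\sym}$ let
\begin{equation}\label{eq:cell}
 \cQ^\gamma(G)=\min_{N\in\cN}\int_I\big\langle Q(\cdot,x_3\iota(G)+N)\big\rangle\,dx_3 .
\end{equation}
\end{definition}
This is the formula of \cite{HPV}, where $\phi$ ranges over the completion of
$\cD$ for the seminorm $\|\sym D^\gamma\phi\|_{L^2}$. By \eqref{eq:Q} the
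minimizer is given by a Hilbert space projection, so it exists and is linear in
$G$. Fix a basis $G_1,G_2,G_3$ of $\R^{2\times2}_{\sym}$, let
$\Lambda_j\in x_3\iota(G_j)+\cN$ be the minimizing strain for $G_j$, and put
$\Sigma_j=\mathbb L\Lambda_j$. The Euler--Lagrange equation says that
$\Sigma_j\in\cN^\perp$. Consequently
\begin{equation}\label{eq:qjk}
 \begin{gathered}
 q_{jk}:=\int_I\av{\Sigma_j:\Lambda_k}\,dx_3
 =\int_I\av{\Sigma_j}:x_3\iota(G_k)\,dx_3,\\
 \cQ^\gamma\Big(\sum_ja_jG_j\Big)=\sum_{j,k}q_{jk}a_ja_k .
 \end{gathered}
\end{equation}

Let $\iso$ be the set of $u\in W^{2,2}(S,\R^3)$ with
$\partial_\alpha u\cdot\partial_\beta u=\delta_{\alpha\beta}$. For such $u$ we
write
\[
 n=\partial_1u\wedge\partial_2u,\qquad R=(\nabla'u,n),\qquad
 \II_{\alpha\beta}=\partial_\alpha u\cdot\partial_\beta n,\qquad
 \II=\sum_j\kappa_jG_j .
\]
Then $R\in W^{1,2}(S,\SO)$, $\kappa_j\in L^2(S)$ and
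$R^T(\nabla'n,0)=\iota(\II)$. The limit functional is
\[
 I^0_\gamma(u)=\int_S\cQ^\gamma(\II)\,dx' .
\]

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass} hold. For a.e.\ $\omega$ the following is true for
every sequence $(u^h)\subset W^{1,2}(S\times I,\R^3)$.
\begin{enumerate}[(a)]
\item If $\limsup I^h(u^h)<\infty$, then there is $u\in\iso$ such that, along a
subsequence, $u^h-|S|^{-1}\int_{S\times I}u^h\to u$ in $W^{1,2}(S\times I,\R^3)$
and
\begin{equation}\label{eq:conv}
 \nabla_hu^h\to R=(\nabla'u,n)\quad\text{in }L^2(S\times I,\R^{3\times3}).
\end{equation}
\item If \eqref{eq:conv} holds for some $u\in\iso$, then
$\liminf I^h(u^h)\ge I^0_\gamma(u)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass} hold. For a.e.\ $\omega$ and every $u\in\iso$ there are
$u^h\in W^{1,2}(S\times I,\R^3)$ such that $u^h\to u$ in
$W^{1,2}(S\times I,\R^3)$, \eqref{eq:conv} holds, and
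$I^h(u^h)\to I^0_\gamma(u)$.
\end{theorem}

\begin{remark}
In \cite{HPV} the upper bound is proved when the normal to $\partial S$ is
continuous off a set of length zero. Here $S$ is any bounded Lipschitz domain,
simply connected or not.
\end{remark}

We use the following two results, neither of which involves the microstructure.

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{FJM}}]\label{thm:FJM}\
\begin{enumerate}[(a)]
\item Let $U\subset\R^3$ be a bounded Lipschitz domain. For each
$v\in W^{1,2}(U,\R^3)$ there is $R_0\in\SO$ with
$\|\nabla v-R_0\|_{L^2(U)}\le C(U)\|\dist(\nabla v,\SO)\|_{L^2(U)}$. The
constant is unchanged by translations and dilations of $U$.
\item Suppose that $(u^h)\subset W^{1,2}(S\times I,\R^3)$ satisfies
\begin{equation}\label{eq:finite}
 \|\dist(\nabla_hu^h,\SO)\|_{L^2(S\times I)}\le Ch .
\end{equation}
Then \eqref{eq:conv} holds along a subsequence, for some $u\in\iso$.
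\end{enumerate}
\end{theorem}

Bounded energy implies \eqref{eq:finite}. So, as in \cite{HPV},
Theorem~\ref{thm:lower}(a) follows from Theorem~\ref{thm:FJM}(b) and
Poincar\'e's inequality. In both of the remaining proofs we linearize $W$ by
means of a truncated strain.

\begin{lemma}\label{lem:strain}
For each $\delta\in(0,1)$ there is
$\cE\in C_0^\infty(\R^{3\times3},\R^{3\times3}_{\sym})$, vanishing on $\SO$,
such that for a.e.\ $\omega$
\begin{align}
 W(\omega,F)&\ge(1-\delta)Q(\omega,\cE(F))\quad\text{for all }F,\label{eq:Wlow}\\
 W(\omega,F)&\le(1+\delta)Q(\omega,\cE(F))\quad\text{for $F$ in a fixed
 neighbourhood of }\SO.\label{eq:Wup}
\end{align}
Moreover, for all $R\in\SO$ and $F,\widetilde F\in\R^{3\times3}$,
\begin{equation}\label{eq:taylor}
 \big|\cE(F)-\cE(\widetilde F)-\sym\big(R^T(F-\widetilde F)\big)\big|
 \le C\min\{1,|F-R|+|\widetilde F-R|\}\,|F-\widetilde F| .
\end{equation}
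\end{lemma}
\begin{proof}
Near $\SO$ the map $U(F)=\sqrt{F^TF}-\Id$ is smooth, and its derivative at
$R\in\SO$ is $H\mapsto\sym(R^TH)$. By polar decomposition,
$W(\omega,F)=W(\omega,\Id+U(F))$ there. By Assumption~\ref{ass}(c) and
\eqref{eq:Q}, we have
$|W(\omega,F)-Q(\omega,U(F))|\le\delta Q(\omega,U(F))$ in a neighbourhood of
$\SO$ that does not depend on $\omega$. Put $\cE=\vartheta U$, where
$0\le\vartheta\le1$ is smooth, compactly supported in this neighbourhood, and
equal to $1$ near $\SO$. Then \eqref{eq:Wlow} and \eqref{eq:Wup} hold, and
\eqref{eq:taylor} follows because the derivative of $\cE$ is bounded and
Lipschitz.
\end{proof}

\subsection{The product of stress and strain and proof of
Theorem~\ref{thm:lower}}

Given $(u^h)$, we write $F^h=\nabla_hu^h$, $\overline F^h=\int_IF^h\,dx_3$ and
$E^h=\cE(F^h)/h$. Under \eqref{eq:finite} the sequence $(E^h)$ is bounded in
$L^2$, since $\cE$ is Lipschitz and vanishes on $\SO$.

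\begin{lemma}\label{lem:diff}
Assume \eqref{eq:finite}, and let $S'\Subset S$ and $y\in\R^2$. Then, for small
$h$,
\[
 \|F^h-\overline F^h\|_{L^2(S'\times I)}
 +\|F^h-F^h(\cdot-\eps y)\|_{L^2(S'\times I)}\le Ch .
\]
\end{lemma}
\begin{proof}
Choose $L$ with $|\eps y|\le Lh$ for small $h$. Consider the squares $q$ of the
lattice $h\mathbf Z^2$ that meet $S'$, and the concentric squares $\hat q$ of
side $(2L+1)h$. For small $h$ the latter lie in $S$, and they have bounded
overlap. Theorem~\ref{thm:FJM}(a) for $x\mapsto u^h(x',x_3/h)$ on
$\hat q\times hI$ gives a rotation $R_q$ with
\[
 \int_{\hat q\times I}|F^h-R_q|^2\le C\int_{\hat q\times I}\dist^2(F^h,\SO).
\]
The integral over $q\times I$ of the square of either difference is at most four
times the left-hand side. Now sum over $q$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\Sigma\in\cN^\perp$. For a.e.\ $\omega$ the following holds. If $(u^h)$
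satisfies \eqref{eq:conv} and \eqref{eq:finite}, $\cE$ is as in
Lemma~\ref{lem:strain}, and $\varphi\in C_0^\infty(S)$, then
\[
 \int_{S\times I}\varphi\,\Sigma^\eps:E^h\,dx\to
 \int_{S\times I}\varphi\,\av\Sigma:x_3\iota(\II)\,dx .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:erg}(b) there are convex combinations $\Xi_k$ of translates of
$\Sigma$ with $\Xi_k\to\av\Sigma$ in $L^2(\Omega\times I)$. Fix $\omega$ such
that Lemma~\ref{lem:divcurl} applies to $\Sigma$, and Lemma~\ref{lem:erg}(a)
applies to $\Sigma$ and to each $|\Xi_k-\av\Sigma|^2$. Choose an open set
$S'\Subset S$ containing the support of $\varphi$.

Suppose that $\|F^h-\widetilde F^h\|_{L^2(S'\times I)}\le Ch$, and that $\Psi^h$
are symmetric matrix fields with $(|\Psi^h|^2)$ equi-integrable. Then
\begin{equation}\label{eq:lin}
 \int\varphi\,\Psi^h:\Big(E^h-\frac{\cE(\widetilde F^h)}h\Big)
 =\int\varphi\,\Psi^h:R^T\,\frac{F^h-\widetilde F^h}h+o(1).
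\end{equation}
Indeed, by \eqref{eq:taylor} the error is at most
$C\|m^h\Psi^h\|_{L^2(S'\times I)}$, where
$m^h=\min\{1,|F^h-R|+|\widetilde F^h-R|\}$. This tends to zero by
\eqref{eq:conv} and (E). By Lemma~\ref{lem:diff} we may take
$\widetilde F^h=\overline F^h$ or $\widetilde F^h=F^h(\cdot-\eps y)$.

\smallskip\noindent\emph{Step 1: the expected stress.}
Take $\Psi^h=\av\Sigma$ and $\widetilde F^h=\overline F^h$ in \eqref{eq:lin}. By
\eqref{eq:mean}, the term $\cE(\overline F^h)$ does not contribute, because it is
independent of $x_3$, and only the first two columns of $(F^h-\overline F^h)/h$
enter on the right. These columns form $\nabla'z^h$, where
$z^h=(u^h-\int_Iu^h\,dx_3)/h$. Since $\partial_3z^h=F^he_3\to n$ and
$\int_Iz^h\,dx_3=0$, we have $z^h\to x_3n$ in $L^2$. Hence the bounded sequence
$\nabla'z^h$ converges weakly to $x_3\nabla'n$ in $L^2(S'\times I)$, and
\begin{equation}\label{eq:step1}
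 \int\varphi\,\av\Sigma:E^h\to\int\varphi\,\av\Sigma:x_3\iota(\II).
\end{equation}

\noindent\emph{Step 2: translates of the stress.}
Let $y\in\R^2$ and $w^h=(u^h-u^h(\cdot-\eps y))/h$. Then $(w^h)$ is bounded in
$L^2(S'\times I)$, because $\eps\le Ch$ and $(\nabla'u^h)$ is bounded. So is
$(\nabla_hw^h)$, by Lemma~\ref{lem:diff}. Note that
$(\Sigma_y)^\eps=\Sigma^\eps(\cdot+\eps y)$. We change variables, use
$|\varphi(\cdot-\eps y)-\varphi|\le C\eps$, and apply \eqref{eq:lin} with
$\Psi^h=\Sigma^\eps$. This gives
\begin{align*}
 \int\varphi\,(\Sigma-\Sigma_y)^\eps:E^h
 &=\int\varphi\,\Sigma^\eps:\big(E^h-E^h(\cdot-\eps y)\big)+o(1)\\
 &=\int\Sigma^\eps:\varphi R^T\nabla_hw^h+o(1),
\end{align*}
which tends to zero by Lemma~\ref{lem:divcurl} with $K=\varphi R^T$.

\smallskip\noindent\emph{Step 3: averaging.}
By Step 2, $\int\varphi\,(\Sigma-\Xi_k)^\eps:E^h\to0$ for each $k$. Therefore
\begin{align*}
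 \limsup_{h\to0}\Big|\int\varphi\,(\Sigma^\eps-\av\Sigma):E^h\Big|
 &\le C\limsup_{h\to0}\|(\Xi_k-\av\Sigma)^\eps\|_{L^2(S\times I)}\\
 &=C|S|^{1/2}\,\|\Xi_k-\av\Sigma\|_{L^2(\Omega\times I)} .
\end{align*}
Let $k\to\infty$ and combine with \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Fix $\omega$ such that Proposition~\ref{prop:key} applies to each $\Sigma_j$ and
Lemma~\ref{lem:erg}(a) to each $\Sigma_j:\Lambda_k$. Passing to a subsequence,
we may assume that $I^h(u^h)$ has a finite limit, so that \eqref{eq:finite}
holds. Let $\varphi_1,\varphi_2,\varphi_3\in C_0^\infty(S)$. Since
$Q(T_{x'/\eps}\omega,E^h-\sum_j\varphi_j\Lambda_j^\eps)\ge0$, inequality
\eqref{eq:Wlow} gives
\[
 \frac{I^h(u^h)}{1-\delta}\ge\int_{S\times I}\Big(
 2\sum_j\varphi_j\,\Sigma_j^\eps:E^h
 -\sum_{j,k}\varphi_j\varphi_k\,(\Sigma_j:\Lambda_k)^\eps\Big)\,dx .
\]
By Proposition~\ref{prop:key} and \eqref{eq:qjk}, the right-hand side converges
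to
\[
 \sum_{j,k}q_{jk}\int_S(2\varphi_j\kappa_k-\varphi_j\varphi_k)\,dx' .
\]
As $\varphi_j\to\kappa_j$ in $L^2(S)$, this tends to $I^0_\gamma(u)$. Finally let
$\delta\to0$.
\end{proof}

\subsection{Proof of upper bound}
The constant matrix $B$ in the definition of $\cN$ has to be produced by a
displacement of the midplane. For $u\in\iso$ and $V\in W^{1,2}(S,\R^3)$, let
$q_V^u=\sym\big((\nabla'u)^T\nabla'V\big)$.

\begin{proposition}\label{prop:membrane}
Let $u\in\iso$, and let $B\in L^2(S,\R^{2\times2}_{\sym})$ vanish a.e.\ on
$\{\II=0\}$. Then $B$ lies in the $L^2$-closure of
$\{q^u_V:V\in C^\infty(\overline S,\R^3)\}$.
\end{proposition}
\begin{proof}
Differentiating the isometry constraint gives
$\partial_\lambda u\cdot\partial_{\alpha\beta}u=0$, so
$\partial_{\alpha\beta}u=-\II_{\alpha\beta}\,n$. We also have Gauss's equation
\[
 \det\II=\partial_{11}u\cdot\partial_{22}u-|\partial_{12}u|^2
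 =\partial_2(\partial_{11}u\cdot\partial_2u)
 -\partial_1(\partial_{12}u\cdot\partial_2u)=0,
\]
where the middle identity holds in distributions for every $W^{2,2}$ map, by
approximation.

Let $\sigma\in L^2(S,\R^{2\times2}_{\sym})$ be orthogonal to all the $q_V^u$. We
must show that it is orthogonal to $B$. By density, $\int_S\sigma:q^u_V=0$ for
all $V\in W^{1,2}(S,\R^3)$. Extend $\sigma$ by zero to $\R^2$. For
$V=g_1\partial_1u+g_2\partial_2u+g_3n$ with $g_i\in C_0^\infty(\R^2)$ we have
$q_V^u=\sym\nabla'(g_1,g_2)+g_3\II$. Hence
\[
 \dv\sigma=0\quad\text{in all of }\R^2,\qquad\sigma:\II=0\quad\text{a.e.\ in }S .
\]
So $\sigma=\cof\nabla^2\psi$ for an Airy function
$\psi\in W^{2,2}_{\loc}(\R^2)$. Each component $u_i$ of $u$ satisfies
$\nabla^2u_i=-n_i\II$. Thus $\det\nabla^2u_i=0$ and
$\cof\nabla^2u_i:\nabla^2\psi=\nabla^2u_i:\sigma=0$ in $S$. By
Lemma~\ref{lem:selfstress} in the appendix, $\sigma=0$ a.e.\ on
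$\{\nabla^2u_i\ne0\}$. The union of these three sets is $\{\II\neq0\}$, so
$\sigma:B=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $B_{jk}\in\R^{2\times2}_{\sym}$ and $\phi_{jk}\in\cD$ such that
\[
 \iota(x_3G_j+B_{jk})+\sym D^\gamma\phi_{jk}\to\Lambda_j
 \quad\text{in }L^2(\Omega\times I)\text{ as }k\to\infty .
\]
Let $\mathcal B$ be the countable family of products of an entry of $\mathbb L$
with at most two entries of the fields $D^\gamma\phi_{jk}$. Its members are
bounded. Fix $\omega$ such that Theorem~\ref{thm:lower} holds, the realizations
of all $\phi_{jk}$ are in $W^{1,\infty}$ with the derivatives described in
Section~2.1, and $f^\eps\to\av f$ weakly-$*$ in $L^\infty(S\times I)$ for all
$f\in\mathcal B$. By Lemma~\ref{lem:erg}(a), almost every $\omega$ qualifies.
Now let $u\in\iso$ and $\delta\in(0,1)$.

\smallskip\noindent\emph{Step 1: choice of the strain.}
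For $k\in\mathbf N$, $V\in C^\infty(\overline S,\R^3)$,
$d\in C_0^\infty(S,\R^3)$ and $K_j\in C_0^\infty(S,\R^{3\times3})$, define on
$S\times\Omega\times I$
\[
 H=x_3(\nabla'n,0)+(\nabla'V,d)+\sum_jK_jD^\gamma\phi_{jk}.
\]
With $b=(n\cdot\partial_1V,n\cdot\partial_2V,0)^T$ we have
\[
 \sym(R^TH)=\iota(x_3\II+q_V^u)+\sym\big((b+R^Td)\otimes e_3\big)
 +\sum_j\sym(R^TK_jD^\gamma\phi_{jk}).
\]
First take $k$ large. Then take $V$ with $q_V^u$ close in $L^2$ to
$\sum_j\kappa_jB_{jk}$. This is possible by Proposition~\ref{prop:membrane},
since the $\kappa_j$ vanish where $\II$ does. Finally take $d$ close to $-Rb$ and
$K_j$ close to $\kappa_jR$ in $L^2$. In this way $\sym(R^TH)$ comes arbitrarily
close to $\sum_j\kappa_j\Lambda_j$ in $L^2(S\times\Omega\times I)$. By
\eqref{eq:qjk} we can therefore arrange that
\begin{equation}\label{eq:H}
 \int_{S\times I}\av{Q(\cdot,R^TH)}\,dx\le I^0_\gamma(u)+\delta .
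\end{equation}

\noindent\emph{Step 2: mollification.}
Extend $u$ to a $W^{2,2}$ map and $n$ to a $W^{1,2}$ map on $\R^2$, and keep the
notation $R=(\nabla'u,n)$. Let $\eta_h=h^{-2}\eta(\cdot/h)$ be an even mollifier
supported in the disc of radius $h$. Put $R_h=\eta_h*R$ and $n_h=\eta_h*n$.
Since $|\hat\eta(\xi)-1|\le C\min\{|\xi|,|\xi|^2\}$, Plancherel's theorem and
dominated convergence give
\begin{equation}\label{eq:moll}
 \|R_h-R\|_{L^2}=o(h),\qquad\|\nabla'n_h-\nabla'n\|_{L^2}\to0 .
\end{equation}
Let $x'\in S$, and let $\Delta$ be the disc of radius $h$ about $x'$.
Poincar\'e's inequality gives
$\int_\Delta|R-R_h(x')|^2\le Ch^2\int_\Delta|\nabla'R|^2$. Moreover $R\in\SO$ on
$\Delta\cap S$, and $|\Delta\cap S|\ge h^2/C$ because $S$ is Lipschitz. Together
with the Cauchy--Schwarz inequality for $\nabla'R_h=\eta_h*\nabla'R$, this yields
\begin{equation}\label{eq:SU}
 \dist(R_h(x'),\SO)+h|\nabla'R_h(x')|\le C\|\nabla'R\|_{L^2(\Delta)} .
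\end{equation}
The right-hand side tends to zero uniformly in $x'$.

\smallskip\noindent\emph{Step 3: the deformation.}
Define
\[
 u^h=\eta_h*u+hx_3n_h+hV+h^2x_3d+h\eps\sum_jK_j\phi_{jk}^\eps .
\]
Then $u^h\to u$ in $W^{1,2}$. Since $h/\eps\to\gamma$, we have, uniformly on
$S\times I$,
\[
 \nabla_hu^h=R_h+h\Big(x_3(\nabla'n_h,0)+(\nabla'V,d)
 +\sum_jK_j(D^\gamma\phi_{jk})^\eps\Big)+o(h).
\]
By \eqref{eq:SU}, $\dist(\nabla_hu^h,\SO)\to0$ uniformly, so \eqref{eq:Wup}
applies for small $h$. Put $H^h(x)=H(x',T_{x'/\eps}\omega,x_3)$. By
\eqref{eq:moll},
\[
 \frac{\nabla_hu^h-R}h-H^h\to0\quad\text{in }L^2,\qquad|H^h|\le|\nabla'n|+C .
\]
In particular \eqref{eq:conv} holds, and $|\nabla_hu^h-R|^2/h^2$ is
equi-integrable. Now \eqref{eq:taylor} with $\widetilde F=R$, together with (E),
shows that $\cE(\nabla_hu^h)/h-\sym(R^TH^h)\to0$ in $L^2$. Hence
\[
 \limsup_{h\to0}I^h(u^h)\le(1+\delta)\limsup_{h\to0}
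 \int_{S\times I}Q(T_{x'/\eps}\omega,R^TH^h)\,dx .
\]
The last integrand is a finite sum of terms $af^\eps$, where
$a\in L^1(S\times I)$ is independent of $h$ and $f\in\mathcal B$. So the integral
converges to the left-hand side of \eqref{eq:H}, and
\[
 \limsup_{h\to0}I^h(u^h)\le(1+\delta)(I^0_\gamma(u)+\delta).
\]
Letting $\delta=\delta(h)\to0$ sufficiently slowly, we obtain $u^h\to u$ in
$W^{1,2}$ satisfying \eqref{eq:conv} and
$\limsup I^h(u^h)\le I^0_\gamma(u)$. By Theorem~\ref{thm:lower}(b), the energies
converge to $I^0_\gamma(u)$.
\end{proof}

\appendix
\section{Appendix}
In this appendix all functions are defined in the plane. We use two standard
facts. A symmetric divergence-free field in $L^2(\R^2)$ equals $\cof\nabla^2g$
for some $g\in W^{2,2}_{\loc}(\R^2)$, by two applications of the Poincar\'e
lemma. The gradient of a $W^{1,1}_{\loc}$ function vanishes a.e.\ on any
measurable set on which the function vanishes.

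\subsection{Compactly supported stresses of rank one}

\begin{lemma}\label{lem:MA}
Let $M\in L^2(\R^2,\R^{2\times2}_{\sym})$ have compact support. If $\dv M=0$ and
$\det M=0$ a.e., then $M=0$.
\end{lemma}
\begin{proof}
Write $M=\cof\nabla^2g$. Outside a large disc $g$ is affine, so we may assume
that it has compact support. Testing the identity
$\det\nabla^2g=\partial_1(\partial_1g\,\partial_{22}g)
-\partial_2(\partial_1g\,\partial_{12}g)$ with $x_2^2$ gives
\[
 0=\int x_2^2\det\nabla^2g=\int2x_2\,\partial_1g\,\partial_{12}g
 =-\int(\partial_1g)^2 .
\]
Hence $g=0$.
\end{proof}

\subsection{Self-stresses of a developable surface}
For smooth $f$, the equation for $\psi$ in the next lemma says that $\psi$ is
affine along the rulings of $f$. The proof avoids the rulings. It constructs a
function $\zeta$ that vanishes outside $S$ and for which $\zeta\cof\nabla^2f$ is
divergence-free, and then applies Lemma~\ref{lem:MA}.

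\begin{lemma}\label{lem:selfstress}
Let $f\in W^{2,2}(S)$ and $\psi\in W^{2,2}_{\loc}(\R^2)$. Suppose that
$\nabla^2\psi=0$ a.e.\ outside $S$, and that
\[
 \det\nabla^2f=0,\qquad\cof\nabla^2f:\nabla^2\psi=0\qquad\text{a.e.\ in }S .
\]
Then $\nabla^2\psi=0$ a.e.\ on $\{x\in S:\nabla^2f(x)\ne0\}$.
\end{lemma}
\begin{proof}
Extend $f$ to $W^{2,2}(\R^2)$ and put $A=\cof\nabla^2f$. Then $A$ is symmetric
and divergence-free in $\R^2$, and $A:\nabla^2\psi=0$ a.e.\ in $\R^2$. By
approximation, the product rules $\dv(vA)=A\nabla v$ and $\dv(Ab)=A:\nabla b$
hold for scalar $v$ and vector-valued $b$ of class $W^{1,2}_{\loc}$.

Since $S$ is a bounded Lipschitz domain, $\partial S$ is a null set and
$\R^2\setminus\overline S$ has finitely many components $O_1,\dots,O_m$. On each
of them $\psi$ is affine. Subtracting the corresponding affine function from
$\psi$, we obtain $\psi_j$ with $\psi_j=0$ on $O_j$ and
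$\nabla^2\psi_j=\nabla^2\psi$.

\smallskip\noindent\emph{Step 1: potentials.}
For $\ell\in\{1,x_1,x_2\}$ consider
\[
 X_{j,\ell}=A\,(\ell\,\nabla\psi_j-\psi_j\nabla\ell)\in L^1_{\loc}(\R^2,\R^2).
\]
By the symmetry of $A$, we have $\dv X_{j,\ell}=\ell\,A:\nabla^2\psi=0$ in
$\R^2$. Hence $JX_{j,\ell}=\nabla\theta_{j,\ell}$ for some
$\theta_{j,\ell}\in W^{1,1}_{\loc}(\R^2)$, where $J$ is the rotation by $\pi/2$.
As $X_{j,\ell}=0$ on the connected set $O_j$, we may assume that
$\theta_{j,\ell}=0$ there. The matrix identity $AJA=(\det A)J$ shows that
$A\nabla\theta_{j,\ell}=0$ a.e.\ in $S$. Put
\[
 \theta_j=(\theta_{j,1},\theta_{j,x_1},\theta_{j,x_2}),\qquad
 \zeta=\prod_{j=1}^m\frac{|\theta_j|^2}{1+|\theta_j|^2}.
\]
Then $\zeta\in W^{1,1}(\R^2)$, $0\le\zeta\le1$, and $\zeta=0$ a.e.\ outside $S$.
By the chain rule, and because $\psi$ is bounded on $S$,
\begin{equation}\label{eq:zeta}
 A\nabla\zeta=0,\qquad|\nabla\zeta|\le C|A|(1+|\nabla\psi|)
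 \qquad\text{a.e.\ in }\R^2 .
\end{equation}

\noindent\emph{Step 2: $\zeta A=0$.}
Since $\nabla\zeta$ is not known to be in $L^2$, we use a cut-off. Let
$\chi\in C_0^\infty(\R^2)$ with $\chi(0)=1$, and put
$\chi_k=\chi(\nabla\psi/k)$. Then $\chi_k\to1$ boundedly a.e., and
$\|\nabla\chi_k\|_{L^2}\le C/k$. By \eqref{eq:zeta},
$\zeta\chi_k\in W^{1,2}(\R^2)$ and
\[
 \dv(\zeta\chi_kA)=\zeta A\nabla\chi_k\to0\quad\text{in }L^1(\R^2).
\]
Therefore $\dv(\zeta A)=0$ in $\R^2$. The field $\zeta A$ is symmetric, square
integrable and supported in $\overline S$, and its determinant is zero. By
Lemma~\ref{lem:MA} it vanishes.

\smallskip\noindent\emph{Step 3: conclusion.}
By Step 2, the sets $Z_j=\{A\ne0\}\cap\{\theta_j=0\}$ cover $\{A\neq0\}$ up to a
null set. Almost everywhere on $Z_j$ we have $\nabla\theta_j=0$, that is,
$X_{j,\ell}=0$ for all three $\ell$. As
$\psi_jAe_\alpha=x_\alpha X_{j,1}-X_{j,x_\alpha}$, it follows that $\psi_j=0$
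a.e.\ on $Z_j$. Hence $\nabla\psi_j=0$, and then $\nabla^2\psi=0$, a.e.\ on
$Z_j$.
\end{proof}

\end{document}
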